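\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{specif}{Specification}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\Fl}{\mathcal{F}_\ell}
\newcommand{\hg}{\hat\gamma}
\DeclareMathOperator*{\ave}{ave}
\setlist[enumerate]{label=(\alph*),nosep}

\begin{document}
\begin{flushleft}
{\Large\textbf{Cross-weighted multiple testing without censoring or independence within folds}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Summary}
Independent Hypothesis Weighting (IHW) runs the Benjamini--Hochberg (BH) procedure with weights that each fold of hypotheses receives from the other folds. Its finite-sample false discovery rate (FDR) guarantee, due to Ignatiadis and Huber, needs independent null p-values and a weighting algorithm that is not shown the small p-values. Under dependence, their guarantee for $m$ hypotheses costs a factor of about $\log m$. We remove both conditions without paying this factor. We append a deterministic check to IHW-BH and prove FDR control at the nominal level for every $m$, all out-of-fold weights and arbitrary dependence within folds. In the usual two-groups asymptotics, with at least two folds and a convergent weight function, the check passes with probability tending to one. The discoveries are then exactly those of IHW-BH. We obtain the same for the null-proportion adaptive procedure IHW-Storey if there are at least three folds and the share of the largest is below the weighted share of p-values above Storey's threshold. For FDR levels in an explicit range, we prove that no procedure can relax these conditions on the folds.

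\medskip
\noindent\textbf{Keywords:} Benjamini--Hochberg, block dependence, e-values, false discovery rate, Independent Hypothesis Weighting, null-proportion adaptivity

\section{Introduction}
In a large screen, each hypothesis $H_i$, $i=1,\dots,m$, often comes with a covariate $X_i$ in addition to its p-value $P_i$. The covariate can be turned into a weight $W_i$ and used in the rule
\begin{equation}\label{eq:rule}
\text{Reject } H_i \iff P_i\le \min\{\hat t\,W_i,\ \tau\},
\end{equation}
where $\hat t$ is the weighted BH cutoff \citep{bh,grw} and $\tau\in(0,1]$ is fixed. \citet{ih}, henceforth IH, split the hypotheses into $K$ folds and learn the weights of each fold from the others. Their main result (IH, Theorem~1) is that this procedure, IHW-BH, controls the FDR in finite samples under two conditions. First, the null p-values are independent of one another and of the remaining data. Second, the weights are \emph{$\tau$-censored}: they do not use the magnitudes of the p-values below $\tau$.

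Both conditions are restrictive. The default weights of IH, based on the Grenander estimator, are not censored. The tests in their genetics application are dependent within chromosomes, so IH apply the correction of \citet{by} (BY), which there divides the level by about $24$. Neither condition can simply be deleted. An example due to Sklar (IH, Supplement~S1.3) shows this for censoring, and under dependence even unweighted BH can fail \citep{hommel}.

\subsection{Checked Independent Hypothesis Weighting}
We show that both conditions can be replaced by a check on the observed data. The check asks whether $\hat t$ is close to a prediction made outside each fold, and whether each fold has a surplus of very small p-values. We report the discoveries of IHW-BH if it passes, and nothing otherwise. Theorem~\ref{thm:main} shows that this controls the FDR, and contains Theorem~1 of IH as a special case. Theorem~\ref{thm:pass} shows that the check passes with probability tending to one in the setting in which IH study power.

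It is then natural to ask for the same result for the more powerful IHW-Storey (IH, Theorem~2), and to ask how many independent folds are needed. Let $\gamma$ be the share of the hypotheses in the largest fold, and $u(\tau')$ the limiting weighted share of p-values above Storey's threshold $\tau'$. For the levels specified in Corollary~\ref{cor:iff}, a procedure with finite-sample FDR control under arbitrary within-fold dependence can reproduce the discoveries of
\begin{center}
\begin{tabular}{ll}
IHW-BH & if and only if $K\ge2$;\\
IHW-Storey, on all models with $u(\tau')>u_0$, & if and only if $K\ge3$ and $\gamma\le u_0$.
\end{tabular}
\end{center}
With the defaults of IH, five equal folds and $\tau'=1/2$, this covers every model in our class in which Storey's estimate of the null proportion has a limit above $0.4$.

\subsection{Related work}
Finite-sample guarantees for weights or thresholds learned from the p-values mostly assume independent nulls. This holds for \citet{lf}, for \citet{lb}, who introduced $\tau$-censoring, and for the censored leave-one-out weights of \citet{zz}. It also holds for \citet{lz}, who combine cross-fitted rejection rules through e-values.

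For independent blocks with arbitrary dependence inside them, the closest results are Theorem~4 of IH, which has the BY factor, and the two-stage procedure of \citet{gs}, whose threshold is at most $K\alpha/m$ at level $\alpha$. Under unrestricted dependence, BY has been generalized and improved \citep{br,wr,xr,closure,anchor}. By Theorem~\ref{thm:lower}(a), no method that is valid in that generality can match BH on all the models considered here. \citet{fl} calibrate BH when the dependence is known. \citet{oh} uses separate reference data to certify positive Gaussian dependence before running weighted BH. Our check needs neither a model for the dependence nor further data.

\subsection{Outline}
Section~\ref{sec:bh} treats IHW-BH and Section~\ref{sec:storey} treats IHW-Storey. Section~\ref{sec:lower} contains the impossibility results. Section~\ref{sec:rel} describes the origins of our tools, and Section~\ref{sec:disc} discusses limitations. The proofs of FDR control for the two checked procedures are in the main text. The remaining proofs are in the Supplement.

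\section{Checked cross-weighted multiple testing}\label{sec:bh}
Fix $\alpha\in(0,1)$ and a partition of $\{1,\dots,m\}$ into folds $I_1,\dots,I_K$ of sizes $m_1,\dots,m_K$. If the partition is drawn independently of the data, we condition on it. Let $\Hn$ be the set of true nulls. A list $L$ of discoveries has $\mathrm{FDP}=|L\cap\Hn|/\max\{|L|,1\}$ and $\mathrm{FDR}=\EE[\mathrm{FDP}]$. Let $\Fl$ be the $\sigma$-field generated by all covariates and by the p-values outside $I_\ell$. We write $\ave_J$ for the average over $i\in J$.

\begin{assumption}[Validity given the other folds]\label{as:dep}
For all $\ell$, all $i\in\Hn\cap I_\ell$ and all $t\ge0$, $\PP[P_i\le t\mid\Fl]\le t$.
\end{assumption}

This holds if the folds are independent and each null p-value is super-uniform and independent of the covariate vector, whatever the dependence within folds (IH, Assumption~2). It also holds in the independent setting (IH, Assumption~1).

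\begin{specif}[Honest weights; IH]\label{sp:honest}
For each $\ell$, the weights $W_i$, $i\in I_\ell$, are non-negative and $\Fl$-measurable, and $\ave_{I_\ell}W_i=1$.
\end{specif}

\begin{defn}[Weighted BH]
Given an index set $J$ and weights $w_i\ge0$, let $R$ be the largest $k\ge0$ such that at least $k$ indices $i\in J$ have $P_i\le\min\{\alpha kw_i/|J|,\tau\}$. The cutoff is $\hat t=\alpha R/|J|$, and the $R$ hypotheses with $P_i\le\min\{\hat tw_i,\tau\}$ are rejected. IHW-BH is the case $J=\{1,\dots,m\}$ with honest weights.
\end{defn}

\subsection{Finite-sample FDR control under dependence}
For weights $w$ with average one on $J$, and $s,t>0$, define the \emph{margin}
\begin{equation}\label{eq:rho}
\rho(J,w;s,t)=\sup_{c\ge0}\ \ave_J\Big[\min\{w_i,c\}\,\ind(P_i\le sw_i)-c\,\frac st\,\ind(P_i\le tw_i)\Big]\in[0,1].
\end{equation}
For uniform p-values, the count at cutoff $s$ is roughly $s/t$ times the count at cutoff $t$. The margin is a lower bound on the share of the total weight that must be removed to bring the count at $s$ down to this value. It is computed by sorting the weights.

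\begin{defn}[The check]\label{def:check}
Let $t_\ell>0$ and $\eta_\ell\in[0,1]$ be $\Fl$-measurable. Fold $\ell$ \emph{passes} if the IHW-BH cutoff $\hat t$ satisfies
\begin{equation}\label{eq:check}
|\hat t-t_\ell|\le\eta_\ell t_\ell/2\qquad\text{and}\qquad\rho(I_\ell,W;t_\ell/2,\hat t)\ge\eta_\ell .
\end{equation}
\end{defn}

A fold need not be checked if it satisfies the two conditions of IH. Call fold $\ell$ \emph{exempt} if each of its null p-values is independent of the collection of all other p-values and all covariates, and the weights depend on its p-values only through $P_i\ind(P_i>\tau)$.

\begin{thm}[Checked IHW-BH controls the FDR]\label{thm:main}
Let Assumption~\ref{as:dep} hold, let the weights be honest and let $\tau\in(0,1]$. Report the discoveries of IHW-BH if every non-exempt fold passes, and nothing otherwise. Then $\mathrm{FDR}\le\alpha$. The same holds if every fold is required to pass.
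\end{thm}

Theorem~1 of IH is the case in which all folds are exempt. Our interest is in the opposite case: after the proof we always take $\tau=1$ and check every fold.

The idea is that BH has slack for one of two reasons. If the non-nulls of a fold carry appreciable weight, BH is conservative there, and this pays for the error in predicting $\hat t$. If they carry little weight, the surplus of small p-values must consist of nulls, and super-uniformity limits how often that happens. The analyst need not know which case holds.

\begin{proof}
Let $R_\ell(t)$ be the number of $i\in I_\ell$ with $P_i\le tW_i$, and let $V_\ell(t)$ count the nulls among them. The quantity $d_\ell=\ave_{I_\ell}W_i\ind(i\notin\Hn)$ is $\Fl$-measurable. For every $\Fl$-measurable $t>0$, Assumption~\ref{as:dep} gives
\begin{equation}\label{eq:mean}
\EE[V_\ell(t)/t\mid\Fl]\le\sum_{i\in\Hn\cap I_\ell}W_i=m_\ell(1-d_\ell).
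\end{equation}
We show that each fold contributes at most $\alpha m_\ell/m$ to the FDR.

\emph{Checked folds.} Put $s=t_\ell/2$ and
\[
E_\ell=\frac{V_\ell\big((1+\eta_\ell/2)t_\ell\big)}{(1-\eta_\ell/2)t_\ell}\ \text{ if }d_\ell\ge\eta_\ell,
\qquad E_\ell=\frac{V_\ell(s)}{s}\ \text{ if }d_\ell<\eta_\ell .
\]
Since $(1-\eta)(1+\eta/2)\le1-\eta/2$, \eqref{eq:mean} yields $\EE[E_\ell\mid\Fl]\le m_\ell$ in both cases.

We claim that $V_\ell(\hat t)/\hat t\le E_\ell$ whenever the fold passes. If $d_\ell\ge\eta_\ell$, this follows from the first inequality in \eqref{eq:check}. Suppose $d_\ell<\eta_\ell$. Bounding $\min\{W_i,c\}$ by $W_i$ for non-nulls and by $c$ for nulls, we get
\[
m_\ell\,\rho(I_\ell,W;s,\hat t)\le m_\ell d_\ell+\sup_{c\ge0}\ c\,\big[V_\ell(s)-(s/\hat t)R_\ell(\hat t)\big].
\]
The left side is at least $m_\ell\eta_\ell>m_\ell d_\ell$, so the bracket is positive. Hence $E_\ell>R_\ell(\hat t)/\hat t\ge V_\ell(\hat t)/\hat t$, as claimed. When discoveries are reported, their number is $m\hat t/\alpha$. The contribution of fold $\ell$ to the FDP is therefore always at most $\alpha E_\ell/m$, whose mean is at most $\alpha m_\ell/m$.

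\emph{Exempt folds.} Here we use the argument of \citet{lb} and IH. For a null $i\in I_\ell$, let $R^{(i)}\ge1$ be the number of IHW-BH rejections when $P_i$ is replaced by $0$. If $H_i$ is rejected, then $P_i\le\tau$, so the replacement changes no weight and $R^{(i)}=R$. As $P_i$ is independent of $(W_i,R^{(i)})$, the contribution of $i$ is at most
\[
\EE\big[\ind(P_i\le\alpha W_iR^{(i)}/m)/R^{(i)}\big]\le\alpha\,\EE[W_i]/m .
\]
Summing over $i\in\Hn\cap I_\ell$ completes the proof.
\end{proof}

\subsection{Asymptotics: no discoveries are lost}
Let $\widehat W^{(I)}$ be the non-negative weight function learned from the hypotheses in $I$. As in IH, the weights on $I_\ell$ are the values $\widehat W^{(I_\ell^c)}(X_i)$, rescaled to average one. Here and below, weights that all vanish are replaced by ones. The following choice of $t_\ell$ and $\eta_\ell$ needs no tuning and no further fitting.

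\begin{specif}[Pilot run]\label{sp:pilot}
Let $w^{-\ell}$ consist of the values $\widehat W^{(I_\ell^c)}(X_i)$, $i\in I_\ell^c$, rescaled to average one. Let $t_\ell$ be the larger of $\alpha/m$ and the weighted BH cutoff on $I_\ell^c$ with these weights. Let $\eta_\ell=\frac12\rho(I_\ell^c,w^{-\ell};t_\ell/2,t_\ell)$.
\end{specif}

The next assumption is used only for statements about power.

\begin{assumption}[Asymptotic setting]\label{as:asy}
$K$ is fixed and $m_\ell/m\to\gamma_\ell>0$. There are a random pair $(P,X)$ and a function $W^*\ge0$ with $\EE[W^*(X)]=1$ such that:
\begin{enumerate}
\item $\ave_{I_\ell}\psi(P_i,X_i)\to\EE[\psi(P,X)]$ in probability, for each $\ell$ and each integrable $\psi$.
\item $\|\widehat W^{(I)}-W^*\|_\infty\to0$ in probability, for each non-empty union $I$ of folds.
\item The conditional distribution function $F(\cdot\mid x)$ of $P$ is concave on $[0,1]$ and vanishes at $0$. It is strictly concave for $x$ in a set $\mathcal S$ with $\EE[W^*(X)\ind(X\in\mathcal S)]>0$.
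\item $F(t):=\PP[P\le tW^*(X)]$ exceeds $t/\alpha$ for some $t>0$.
\end{enumerate}
\end{assumption}

Part (a) allows stationary ergodic folds as well as independent pairs. The assumption includes the setting of the power comparison in IH, Proposition~1(c). In particular, IH assume that $F(t'\mid x)\ge t'/\alpha'$ for all $x$, some $t'$ and some $\alpha'<\alpha$. By concavity this gives $F(t)/t\ge\EE[W^*\ind(tW^*\le t')]/\alpha'$, and (d) follows on letting $t\downarrow0$.

\begin{thm}[The check passes]\label{thm:pass}
Let $K\ge2$, let Assumption~\ref{as:asy} hold and use Specification~\ref{sp:pilot}. With probability tending to one, every fold passes, so that checked IHW-BH and IHW-BH report the same discoveries.
\end{thm}

\subsection{A variant for few discoveries}
The margin is at most the weighted share of p-values below half the cutoff. When discoveries are rare, \eqref{eq:check} is therefore demanding. The following variant is suited to that situation. It learns the reshaping function of \citet{br} out of fold and allows the randomization of \citet{xr}.

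\begin{prop}[Out-of-fold reshaping]\label{prop:shape}
Let Assumption~\ref{as:dep} hold and let the weights be honest. Let $\nu_\ell$ be an $\Fl$-measurable probability measure on $(0,\infty)$, and $\beta_\ell(r)=\int_{(0,r]}x\,d\nu_\ell(x)$. Let $U$ be equal to $1$, or uniform on $(0,1)$ and independent of the data. Let $R$ be the largest $k$ such that at least $k$ hypotheses satisfy $P_i\le\alpha W_i\beta_\ell(k/U)/m$, where $i\in I_\ell$. Reject those that satisfy this with $k=R$.
\begin{enumerate}
\item The FDR is at most $\alpha$.
\item Take $\nu_\ell=(1-\theta)\delta_{k_\ell}+\theta\nu_{\mathrm{BY}}$, where $\theta\in[0,1]$ and $\nu_{\mathrm{BY}}(\{k\})\propto1/k$ on $\{1,\dots,m\}$. The discoveries always include those of weighted BY at level $\theta\alpha$. They include all $R_{\mathrm{BH}}$ discoveries of IHW-BH whenever $Uk_\ell\le R_{\mathrm{BH}}\le(1-\theta)k_\ell$ for all $\ell$.
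\end{enumerate}
\end{prop}

Theorem~4 of IH is the case $\theta=U=1$. For $\theta=0$ and uniform $U$, predictions $k_\ell\in[R_{\mathrm{BH}},(1+\delta)R_{\mathrm{BH}}]$ recover all IHW-BH discoveries with probability at least $1/(1+\delta)$, however small $R_{\mathrm{BH}}/m$ is.

\section{Extension to null-proportion adaptivity}\label{sec:storey}
Fix $\tau'\in(0,1)$. IH use the following weighted form of the estimator of \citet{sts}:
\[
\hat\pi(J,w)=\frac{\max_{i\in J}w_i+\sum_{i\in J}w_i\ind(P_i>\tau')}{|J|(1-\tau')},\qquad\hat\pi_\ell=\hat\pi(I_\ell,W).
\]
IHW-Storey is weighted BH with weights $W_i/\hat\pi_\ell$ for $i\in I_\ell$. IH require $\tau\le\tau'$; our choice $\tau=1$ can only add discoveries. This procedure spends the slack on which Theorem~\ref{thm:main} relies. Moreover, under dependence $\hat\pi_\ell$ can be small precisely when many nulls in fold $\ell$ are small. We need a different argument.

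\subsection{Enlarging the weight budget out of fold}
Let $K\ge3$ and $\hg=\max_\ell m_\ell/m$. Each fold proposes a weight function and a threshold, and the proposal is evaluated on the other folds. The budget of fold $\ell$ is enlarged to the extent that the evaluations not involving it are small and agree.

Let $w_i^j$ be the values $\widehat W^{(I_j)}(X_i)$, rescaled to average one within every fold. Let $\lambda_j$ be the smaller of $1-\hg$ and the least $\lambda\ge0$ with $\ave_{I_j}w_i^j\ind(P_i>\lambda)\le\hg$. These quantities use no p-values outside $I_j$. Define
\[
S_{jj}=\frac{\hg}{1-\lambda_j},\qquad S_{jk}=\frac{\ave_{I_k}w^j_i\ind(P_i>\lambda_j)}{1-\lambda_j}\quad(k\ne j),\qquad
A_\ell=\max_{j,k\ne\ell}S_{jk},\qquad B_\ell=\min_{j\ne\ell}S_{jj},
\]
where the maximum includes $j=k$. For $i\in I_\ell$, put
\[
\omega_i=\Big(1-\max_{j\ne\ell}\lambda_j\Big)\min_{j\ne\ell}\frac{w_i^j}{1-\lambda_j},\qquad D_\ell=\ave_{I_\ell}\,(W_i-\omega_i)_+ .
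\]
The multiplier of fold $\ell$ is the $\Fl$-measurable number
\begin{equation}\label{eq:G}
G_\ell=\frac{\varphi(A_\ell/B_\ell)}{A_\ell\,(1+D_\ell/\hg)},\qquad\varphi(r)=\frac{(1-\hg r)_+}{1-\hg}.
\end{equation}

\begin{lem}[The enlarged budget is valid]\label{lem:budget}
If $K\ge3$, Assumption~\ref{as:dep} holds and the weights are honest, then $\sum_\ell\sum_{i\in\Hn\cap I_\ell}\EE[G_\ell W_i]\le m$.
\end{lem}

\begin{proof}
Let $Y_\ell=\max\{\hg,\min_{j\ne\ell}S_{j\ell}\}$. For $i\in I_\ell$, let $Z_i=\min_{j\ne\ell}\{w_i^j\ind(P_i>\lambda_j)/(1-\lambda_j)\}$. Then $\ave_{I_\ell}Z_i\le Y_\ell$, and $\EE[Z_i\mid\Fl]\ge\omega_i$ for null $i$. As $Y_\ell\ge\hg$,
\[
\sum_{i\in\Hn\cap I_\ell}W_i\le m_\ell\big(\EE[Y_\ell\mid\Fl]+D_\ell\big)\le m_\ell(1+D_\ell/\hg)\,\EE[Y_\ell\mid\Fl].
\]
It thus suffices to prove the deterministic inequality
\begin{equation}\label{eq:det}
\sum_\ell\frac{m_\ell}{m}\cdot\frac{Y_\ell}{A_\ell}\,\varphi(A_\ell/B_\ell)\le1 .
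\end{equation}
Relabel the folds so that $Y_1$ is the largest $Y_\ell$, and put $r=\max\{1,Y_1/A_1\}$. Given $\ell\ne1$, choose $j\notin\{1,\ell\}$; this is where we use $K\ge3$. Then
\[
Y_1\le\max\{S_{jj},S_{j1}\}\le A_\ell,\qquad B_\ell\le S_{jj}\le A_1,\qquad Y_1\le\frac1{1-\lambda_j}=\frac{S_{jj}}{\hg}\le\frac{A_1}{\hg}.
\]
Together with $A_\ell\ge B_\ell$, these give $Y_\ell/A_\ell\le1$, $A_\ell/B_\ell\ge r$ and $r\le1/\hg$. The function $\varphi$ is non-increasing with $\varphi(1)=1$. So the left side of \eqref{eq:det} is at most
\[
\frac{m_1}m\,r+\Big(1-\frac{m_1}m\Big)\varphi(r)\le\hg r+(1-\hg)\varphi(r)=1.\qedhere
\]
\end{proof}

\subsection{FDR control and asymptotics for checked IHW-Storey}
Let $t_\ell>0$ be $\Fl$-measurable, and let $R$ be the number of IHW-Storey discoveries. \emph{Checked IHW-Storey} reports these discoveries if
\begin{equation}\label{eq:check2}
\frac{\alpha R}{m\hat\pi_\ell}\le t_\ell\le\frac{\alpha G_\ell R}{m}\qquad\text{for all }\ell,
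\end{equation}
and nothing otherwise. For the default choice of $t_\ell$, let $\hat\pi^{-\ell}=\hat\pi(I_\ell^c,w^{-\ell})$ and run weighted BH on $I_\ell^c$ with weights $w^{-\ell}/\hat\pi^{-\ell}$. Let $\hat r_\ell$ be the larger of $1/m$ and the fraction rejected, and set $t_\ell=\alpha\hat r_\ell(1/\hat\pi^{-\ell}+G_\ell)/2$. Under Assumption~\ref{as:asy}, write
\[
\gamma=\max_\ell\gamma_\ell,\qquad u(\lambda)=\EE[W^*(X)\ind(P>\lambda)],\qquad\pi(\lambda)=\frac{u(\lambda)}{1-\lambda}.
\]

\begin{thm}[Checked IHW-Storey]\label{thm:storey}
Let $K\ge3$.
\begin{enumerate}
\item Under Assumption~\ref{as:dep}, checked IHW-Storey with honest weights has $\mathrm{FDR}\le\alpha$.
\item Under Assumption~\ref{as:asy}, $G_\ell\to1/\pi(\lambda^*)>1$ in probability, where $u(\lambda^*)=\gamma$. If $u(\tau')>\gamma$, then \eqref{eq:check2} holds for the default $t_\ell$ with probability tending to one.
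\end{enumerate}
\end{thm}

\begin{proof}[Proof of (a)]
Suppose \eqref{eq:check2} holds. Then fold $\ell$ has at most $V_\ell(t_\ell)$ false discoveries, and $1/R\le\alpha G_\ell/(mt_\ell)$. Hence in all cases $\mathrm{FDP}\le(\alpha/m)\sum_\ell G_\ell V_\ell(t_\ell)/t_\ell$. Now apply \eqref{eq:mean} and Lemma~\ref{lem:budget}.
\end{proof}

The same proof allows us to report the larger list of all hypotheses with $P_i\le t_\ell W_i$ when \eqref{eq:check2} holds.

\section{How many folds are needed}\label{sec:lower}
Fix a sequence of partitions with $m_\ell/m\to\gamma_\ell>0$. Call a possibly randomized procedure \emph{valid} if, for every $m$, its FDR is at most $\alpha$ whenever the folds are independent and each null p-value is super-uniform and independent of the covariate vector. Both checked procedures are valid. A procedure \emph{keeps up} with a target at a model if it makes at most $o_\PP(m)$ fewer discoveries than the target. This is much weaker than reporting the same list.

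The obstructions appear already for constant covariates and weights $W_i=1$. A \emph{regular model} consists of independent p-values with a common bounded, strictly decreasing density $f$ with $f(0+)>1/\alpha$. Regular models satisfy Assumption~\ref{as:asy}, with $u(\tau')=\int_{\tau'}^1f$.

\begin{thm}[Impossibility]\label{thm:lower}
Let $\alpha<1/2$.
\begin{enumerate}
\item If $K=1$, no valid procedure keeps up with BH at all regular models.
\item If $K\le2$ and $u_0<1-\tau'$, no valid procedure keeps up with IHW-Storey at all regular models with $u(\tau')>u_0$.
\item For any $K$, suppose $0<u<\min\{\gamma,1-\tau'\}$ and $\alpha<u\tau'/\{(1-u)(1-\tau')\}$. Then there is a regular model with $u(\tau')=u$ at which no valid procedure keeps up with IHW-Storey.
\end{enumerate}
\end{thm}

The proof builds dependent folds that, with positive probability, look exactly like samples from a regular model but have more nulls among their small p-values. The boundary in (c) arises when the largest fold consists almost entirely of nulls.

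Say that a procedure \emph{reproduces} a target at a model if the two report the same list with probability tending to one.

\begin{cor}[Necessary and sufficient conditions]\label{cor:iff}
Let $\alpha<1/2$, and consider the models satisfying Assumption~\ref{as:asy}.
\begin{enumerate}
\item Some valid procedure reproduces IHW-BH at all of them if and only if $K\ge2$.
\item Let $0<u_0<1-\tau'$ and $\alpha\le u_0\tau'/\{(1-u_0)(1-\tau')\}$. Some valid procedure reproduces IHW-Storey at all of them with $u(\tau')>u_0$ if and only if $K\ge3$ and $\gamma\le u_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency follows from Theorems~\ref{thm:main}--\ref{thm:storey}, and necessity from Theorem~\ref{thm:lower}. If $\gamma>u_0$, apply its part (c) with any $u\in(u_0,\min\{\gamma,1-\tau'\})$.
\end{proof}

FDR control did not require the weights to converge. For reproducing IHW-BH, that hypothesis cannot simply be dropped.

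\begin{example}[Weights that do not converge]\label{ex:conv}
For every $K\ge2$ and $\alpha\in(0,1)$, there are independent, identically distributed pairs with a binary covariate and strictly concave $F(\cdot\mid x)$, and honest weights, for which no valid procedure reproduces IHW-BH. The weights switch between two fixed functions according to a single p-value; see Supplement~\ref{s:ex}.
\end{example}

\section{Further relations to previous work}\label{sec:rel}
The variables $E_\ell/m_\ell$ in the proof of Theorem~\ref{thm:main} are e-values whose form depends on the unknown set $\Hn$. Bounding the FDP in this way is the e-closure principle of \citet{closure}, which \citet{goeman} uses to improve BH under positive dependence. What we add is the out-of-fold choice of two cutoffs, and the switch between them according to $d_\ell$. Proposition~\ref{prop:shape} is a direct combination of honesty with the arguments of \citet{br} and \citet{xr}.

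Lemma~\ref{lem:budget} says that the $G_\ell W_i$ are compound e-values; see \citet{iwr} for this view of adaptivity. The numbers $S_{jj}$ are weighted versions of the quantile estimator of \citet{bky}. \citet{gs} protect Storey's estimator against block dependence by adding the largest block size to its numerator, which in the limit replaces $u(\tau')$ by $u(\tau')+\gamma$. Theorem~\ref{thm:storey} has no such additive cost. Inequality~\eqref{eq:det} is similar in spirit to impartial division \citep{cmt}, where each agent's share is set by the reports of the others. Placing null p-values at different scales on different events, as in Theorem~\ref{thm:lower}(a,b), goes back to \citet{hommel}.

\section{Discussion}\label{sec:disc}
Independence between a few folds is enough to give the discoveries of IHW a finite-sample guarantee at the nominal level. The weighting algorithm may see all p-values in its training folds, and the dependence within folds need not be modelled.

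There are limits to these results. The guarantee is for a procedure fixed in advance, and it is not conditional on passing the check. An analyst who switches to another method after a failed check is not covered. Theorems~\ref{thm:pass} and~\ref{thm:storey}(b) are asymptotic and concern discoveries that form a positive fraction of the hypotheses. In small or sparse problems the checks may often fail, and we have not studied this numerically. Finally, Corollary~\ref{cor:iff} says when IHW-BH and IHW-Storey can be reproduced. We leave open the largest power that a valid procedure can attain at a given model.

\begin{thebibliography}{99}\small
\bibitem[Benjamini and Hochberg(1995)]{bh} Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 57:289--300, 1995.
\bibitem[Benjamini et~al.(2006)]{bky} Y. Benjamini, A. M. Krieger and D. Yekutieli. Adaptive linear step-up procedures that control the false discovery rate. \emph{Biometrika}, 93:491--507, 2006.
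\bibitem[Benjamini and Yekutieli(2001)]{by} Y. Benjamini and D. Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29:1165--1188, 2001.
\bibitem[Blanchard and Roquain(2008)]{br} G. Blanchard and E. Roquain. Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.}, 2:963--992, 2008.
\bibitem[de~Clippel et~al.(2008)]{cmt} G. de Clippel, H. Moulin and N. Tideman. Impartial division of a dollar. \emph{J. Econ. Theory}, 139:176--191, 2008.
\bibitem[Fithian and Lei(2022)]{fl} W. Fithian and L. Lei. Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.}, 50:3091--3118, 2022.
\bibitem[Genovese et~al.(2006)]{grw} C. R. Genovese, K. Roeder and L. Wasserman. False discovery control with p-value weighting. \emph{Biometrika}, 93:509--524, 2006.
\bibitem[Goeman(2026)]{goeman} J. Goeman. A uniform improvement of the Benjamini--Hochberg procedure via e-closure. arXiv:2606.01854, 2026.
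\bibitem[Guo and Sarkar(2016)]{gs} W. Guo and S. Sarkar. Adaptive controls of FWER and FDR under block dependence. arXiv:1611.03155, 2016.
\bibitem[Hommel(1983)]{hommel} G. Hommel. Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biom. J.}, 25:423--430, 1983.
\bibitem[Ignatiadis and Huber(2021)]{ih} N. Ignatiadis and W. Huber. Covariate powered cross-weighted multiple testing. \emph{J. R. Stat. Soc. B}, 83:720--751, 2021. arXiv:1701.05179.
\bibitem[Ignatiadis et~al.(2026)]{iwr} N. Ignatiadis, R. Wang and A. Ramdas. Tiny but uniform improvements of adaptive BH procedures via compound e-values. arXiv:2603.21424, 2026.
\bibitem[Lei and Fithian(2018)]{lf} L. Lei and W. Fithian. AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B}, 80:649--679, 2018.
\bibitem[Li and Barber(2019)]{lb} A. Li and R. F. Barber. Multiple testing with the structure-adaptive Benjamini--Hochberg algorithm. \emph{J. R. Stat. Soc. B}, 81:45--74, 2019.
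\bibitem[Li and Zhang(2023)]{lz} G. Li and X. Zhang. A general framework for multiple testing via e-value aggregation and data-dependent weighting. arXiv:2312.02905, 2023.
\bibitem[Oh(2026)]{oh} S. Oh. Certifying a sufficient Gaussian dependence regime for learned weighted FDR control. arXiv:2611.33892, 2026.
\bibitem[Ramdas(2026)]{anchor} A. Ramdas. Anchored multiple testing: a transparent use of e-closure to improve FDR procedures. arXiv:2610.11279, 2026.
\bibitem[Storey et~al.(2004)]{sts} J. D. Storey, J. E. Taylor and D. Siegmund. Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. R. Stat. Soc. B}, 66:187--205, 2004.
\bibitem[Wang and Ramdas(2022)]{wr} R. Wang and A. Ramdas. False discovery rate control with e-values. \emph{J. R. Stat. Soc. B}, 84:822--852, 2022.
\bibitem[Xu and Ramdas(2023)]{xr} Z. Xu and A. Ramdas. More powerful multiple testing under dependence via randomization. arXiv:2305.11126, 2023.
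\bibitem[Xu et~al.(2025)]{closure} Z. Xu, A. Solari, L. Fischer, R. de Heide, A. Ramdas and J. Goeman. Bringing closure to false discovery rate control: a general principle for multiple testing. arXiv:2509.02517, 2025.
\bibitem[Zhao and Zhou(2024)]{zz} H. Zhao and H. Zhou. $\tau$-censored weighted Benjamini--Hochberg procedures under independence. \emph{Biometrika}, 111:479--496, 2024.
\end{thebibliography}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{flushleft}{\Large\textbf{Supplement}}\end{flushleft}

\section{Out-of-fold reshaping: Proof of Proposition~\ref{prop:shape}}
(a) For a null $i\in I_\ell$, let $T_i=\inf\{r>0:P_i\le\alpha W_i\beta_\ell(r)/m\}$, with $\inf\emptyset=\infty$. By Assumption~\ref{as:dep} and Fubini's theorem,
\[
\EE[1/T_i\mid\Fl]=\int_0^\infty\frac{\PP[T_i<r\mid\Fl]}{r^2}\,dr\le\frac{\alpha W_i}m\int_0^\infty\frac{\beta_\ell(r)}{r^2}\,dr=\frac{\alpha W_i}m .
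\]
The procedure makes exactly $R$ rejections, and rejection of $H_i$ implies $UT_i\le R$. For $U=1$, the contribution of $i$ to the FDP is therefore at most $1/T_i$.

For uniform $U$, fix the data, so that $R=R(U)$ is non-increasing in $U$. Let $v^*$ be the supremum of the $v\in(0,1)$ with $vT_i\le R(v)$; if there is no such $v$, then $H_i$ is never rejected. The hypothesis is not rejected when $U>v^*$, and monotonicity gives $R(U)\ge v^*T_i$ when $U<v^*$. Averaged over $U$, its contribution is again at most $1/T_i$. Taking expectations and summing over the nulls proves (a).

(b) We have $\beta_\ell(k/U)\ge\theta k/\sum_{j=1}^mj^{-1}$ for $k=0,\dots,m$, which gives the first claim. If $Uk_\ell\le R_{\mathrm{BH}}\le(1-\theta)k_\ell$, then $\beta_\ell(R_{\mathrm{BH}}/U)\ge(1-\theta)k_\ell\ge R_{\mathrm{BH}}$. So every IHW-BH discovery meets its threshold at $k=R_{\mathrm{BH}}$. Hence $R\ge R_{\mathrm{BH}}$, and all of them are rejected.\qed

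\section{Proofs for the asymptotics}
Throughout this section Assumption~\ref{as:asy} holds, limits are in probability, and $W_i^*=W^*(X_i)$.

\subsection{A preliminary lemma}
By part (c) of the assumption, each $F(\cdot\mid x)$ is continuous and $F(s\mid x)/s$ is non-increasing on $(0,\infty)$, strictly so for $x\in\mathcal S$. Hence $F$ is continuous and $F(t)/t$ is strictly decreasing. By (d), for each $\pi\in(0,1]$ there is $r_\pi\in(0,1]$ such that $F(\alpha r/\pi)-r$ is positive on $(0,r_\pi)$ and negative on $(r_\pi,\infty)$. Likewise, $u$ is continuous, strictly convex and strictly decreasing on $[0,1]$, with $u(0)=1$ and $u(1)=0$. Hence $\pi(\lambda)$ is positive and strictly decreasing on $[0,1)$, with $\pi(0)=1$.

Call non-negative weights $w$ on a union $J$ of folds \emph{consistent} if $\ave_J|w_i-W_i^*|\to0$. By (a) and (b), the rescaled values of $\widehat W^{(I)}$ on $J$ are consistent, whether or not $I$ and $J$ overlap. This covers $W$, $w^{-\ell}$ and $w^j$.

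\begin{lem}\label{lem:lln}
Let $w$ be consistent on $J$. Let $s_m\to s\ge0$ and $\lambda_m\to\lambda\in(0,1)$, where $s_m\ge0$ and $\lambda_m$ may depend on all the data. Then:
\begin{enumerate}
\item $\ave_J\ind(P_i\le s_mw_i)\to F(s)$.
\item $\ave_J\min\{w_i,c\}\ind(P_i\le s_mw_i)\to\EE[\min\{W^*,c\}\ind(P\le sW^*)]$ for each $c\ge0$.
\item $\ave_Jw_i\ind(P_i>\lambda_m)\to u(\lambda)$, and $\hat\pi(J,w)\to\pi(\tau')$.
\item For $\pi\in(0,1]$, the fraction rejected by weighted BH on $J$ with weights $w/\pi$ tends to $r_\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\delta>0$. The indicators $\ind(P_i\le s_mw_i)$ and $\ind(P_i\le sW_i^*)$ can differ only if $|P_i-sW_i^*|\le\delta$ or $|s_mw_i-sW_i^*|>\delta$. By consistency and Markov's inequality, the fraction of such $i$ is at most $\PP[|P-sW^*|\le\delta]+o_\PP(1)$. The first term vanishes as $\delta\to0$, because $P$ has no conditional atoms. Assumption~\ref{as:asy}(a) now gives (a). It also gives (b), since $\min\{\cdot,c\}$ is bounded and Lipschitz.

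For (c), replace $w_i$ by $W_i^*$, enclose $\lambda_m$ between $\lambda\pm\delta$, and use the continuity of $u$. The extra term in $\hat\pi$ vanishes because, for every $M$,
\[
\max_{i\in J} w_i/|J|\le\ave_J|w_i-W_i^*|+M/|J|+\ave_JW_i^*\ind(W_i^*>M).
\]

For (d), let $F_m(r)=\ave_J\ind(P_i\le\alpha rw_i/\pi)$. The fraction rejected is $\max\{r\in[0,1]:F_m(r)\ge r\}$. By (a) and monotonicity, $F_m(r)\to F(\alpha r/\pi)$ uniformly on $[0,1]$. The sign change at $r_\pi$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pass}}
By Lemma~\ref{lem:lln}(d), $\hat t$ and all $t_\ell$ tend to $t^*=\alpha r_1>0$. Put
\[
Q(c)=\EE\big[\min\{W^*,c\}\ind(P\le t^*W^*/2)\big]-cF(t^*)/2,\qquad\rho^*=\sup_{c\ge0}Q(c).
\]
As $c\downarrow0$, $Q(c)/c\to F(t^*/2)-F(t^*)/2>0$. Thus $\rho^*>0$.

Consider the function of $c$ that is maximized in $\rho(I_\ell,W;t_\ell/2,\hat t)$ or in $\rho(I_\ell^c,w^{-\ell};t_\ell/2,t_\ell)$. By Lemma~\ref{lem:lln}(a,b), it converges pointwise to $Q$. With probability tending to one it is $1$-Lipschitz and, like $Q$, negative for all $c>4/F(t^*)$. The convergence is therefore uniform on the interval that matters, and both margins tend to $\rho^*$. So $\eta_\ell\to\rho^*/2$, and both inequalities in \eqref{eq:check} are strict in the limit.\qed

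\subsection{Proof of Theorem~\ref{thm:storey}(b)}
Since $u(\lambda)<1-\lambda$ on $(0,1)$, we have $0<\lambda^*<1-\gamma$. Lemma~\ref{lem:lln}(c), applied at $\lambda^*\pm\delta$, shows that $\lambda_j\to\lambda^*$. Applied at $\lambda_j$, it shows that $S_{jk}\to\gamma/(1-\lambda^*)=\pi(\lambda^*)$ for $k\ne j$, and $S_{jj}$ has the same limit. Hence $A_\ell$ and $B_\ell$ tend to $\pi(\lambda^*)$.

Let $\kappa=(1-\max_j\lambda_j)/(1-\min_j\lambda_j)$, so that $\kappa\le1$ and $\kappa\to1$. Since $\omega_i\ge\kappa\min_{j\ne\ell}w_i^j$,
\[
D_\ell\le1-\kappa+\sum_{j\ne\ell}\ave_{I_\ell}|W_i-w_i^j|\to0 .
\]
So $G_\ell\to1/\pi(\lambda^*)>1$.

By Lemma~\ref{lem:lln}(c), $\hat\pi_\ell$ and $\hat\pi^{-\ell}$ tend to $\pi(\tau')$. The weights $\pi(\tau')W_i/\hat\pi_\ell$ and $\pi(\tau')w_i^{-\ell}/\hat\pi^{-\ell}$ are thus consistent. By Lemma~\ref{lem:lln}(d), $R/m$ and $\hat r_\ell$ tend to $r=r_{\pi(\tau')}>0$. The outer terms of \eqref{eq:check2} tend to $\alpha r/\pi(\tau')$ and $\alpha r/\pi(\lambda^*)$, and $t_\ell$ tends to their midpoint. If $u(\tau')>\gamma$, then $\tau'<\lambda^*$ and $\pi(\tau')>\pi(\lambda^*)$. Both inequalities are then strict in the limit.\qed

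\section{Proofs of the impossibility results}
\subsection{A necessary condition for validity}
Let $f_1,\dots,f_N$ be positive densities on $[0,1]$. A \emph{disguise} specifies, for each fold $\ell$, a number $b_\ell\in(0,1)$, probabilities $\varepsilon_{\ell j}$ with $\sum_j\varepsilon_{\ell j}\le1$, and functions $g_{\ell j}$ such that
\[
0\le g_{\ell j}\le f_j,\qquad\int_0^1 g_{\ell j}=b_\ell,\qquad\sum_j\varepsilon_{\ell j}g_{\ell j}\le b_\ell\ \text{ pointwise}.
\]
Its \emph{profile} is the array of functions $n_{\ell j}=g_{\ell j}\prod_{k=1}^K\varepsilon_{kj}$.

\begin{lem}\label{lem:disguise}
Suppose that, for each $j$, a valid procedure makes at least $(r_j-o_\PP(1))m$ discoveries on independent p-values with density $f_j$, where $r_j>0$. Then for every convex combination $(n_{\ell j})$ of profiles and all $c_j\ge0$,
\begin{equation}\label{eq:nec}
\sum_j\Big[c_j-\frac1{r_j}\sum_\ell\gamma_\ell\int_0^1(c_jf_j-n_{\ell j})_+\Big]\le\alpha .
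\end{equation}
\end{lem}

\begin{proof}
Take one disguise. Declare each hypothesis in fold $\ell$ null with probability $b_\ell$. Put fold $\ell$ in state $j$ with probability $\varepsilon_{\ell j}$, and in state $0$ with the remaining probability. All these choices are independent. In state $j\ge1$, draw the p-values independently, with density $g_{\ell j}/b_\ell$ for nulls and $(f_j-g_{\ell j})/(1-b_\ell)$ for non-nulls. In state $0$, set them all to $1$.

Given $\Hn$, the folds are independent. Each null p-value has density at most one on $[0,1)$, so it is super-uniform. The FDR, averaged over $\Hn$, is therefore at most $\alpha$.

Now condition instead on all folds being in state $j$. The p-values are then independent with density $f_j$. Given their values, $i\in I_\ell$ is null with probability $(g_{\ell j}/f_j)(P_i)$. Writing $\EE_j$ for expectation under independent sampling from $f_j$, and $L$ for the reported list, we obtain
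\[
\alpha\ge\sum_j\EE_j\Big[\frac1{\max\{|L|,1\}}\sum_\ell\sum_{i\in L\cap I_\ell}\frac{n_{\ell j}}{f_j}(P_i)\Big].
\]
This inequality is linear in the profile, so it extends to convex combinations. The variable inside $\EE_j$ is non-negative. Since $x\ge c_j-(c_j-x)_+$, for $L\ne\emptyset$ it is at least
\[
c_j-\frac1{|L|}\sum_\ell\sum_{i\in I_\ell}\Big(c_j-\frac{n_{\ell j}}{f_j}(P_i)\Big)_+ .
\]
The law of large numbers and the lower bound on $|L|$ give \eqref{eq:nec}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\paragraph{Reduction to step densities.}
Suppose each $f_j$ is bounded and non-increasing, equals $h_j$ on $[0,a_j]$, and has mass $\pi_j(1-\tau')$ above $\tau'$, where $0<\pi_j<1$. Suppose also that $h_j>1/\alpha$ if the target is BH, and $h_j>\pi_j/\alpha$ if it is IHW-Storey. We claim that it suffices to violate \eqref{eq:nec} for such densities with $r_j=h_ja_j$.

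For small $\kappa>0$, choose a bounded, strictly decreasing density $q_j$ with the same mass above $\tau'$ as $f_j$ and with $q_j(0+)>1/(\kappa\alpha)$. A mixture of two densities $(k+1)(1-s)^k$, one with small and one with large $k>0$, will do. Then $\tilde f_j=(1-\kappa)f_j+\kappa q_j$ is regular and has the same mass above $\tau'$.

Under $\tilde f_j$, at least $((1-\kappa)h_ja_j-o_\PP(1))m$ p-values lie in $[0,a_j]$, and $\hat\pi_\ell\to\pi_j$. For small $\kappa$, the condition on $h_j$ implies that the target rejects all of these with probability tending to one. A procedure that keeps up thus satisfies the hypothesis of Lemma~\ref{lem:disguise} with $\tilde r_j=(1-\kappa)r_j$. Multiplying all $g_{\ell j}$ and $b_\ell$ by $1-\kappa$ turns disguises for $(f_j)$ into disguises for $(\tilde f_j)$. The left side of \eqref{eq:nec} decreases by at most $\kappa\sum_jc_j/\tilde r_j$, so a violation persists for small $\kappa$. This proves the claim.

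In both constructions below, $f_j\ge\pi_1$ for all $j$. The \emph{plain} disguise has $b_\ell=\pi_1$, $g_{\ell j}\equiv\pi_1$ and $\varepsilon_{\ell1}=1$ for all $\ell$.

\paragraph{Parts (a) and (b).}
Take $\pi_1<\pi_2<1$ close to $1$, with $\pi_1(1-\tau')>u_0$ in part (b). Then take $\zeta,a>0$ small. Let $h_j=(1+\zeta)/\alpha$ in part (a) and $h_j=(1+\zeta)\pi_j/\alpha$ in part (b). Put $b=(\pi_1+\pi_2)/2$, $a_1=a^2$ and $a_2=a$. Define four step functions:
\[
\begin{array}{c|cccc}
 &[0,a^2]&(a^2,a]&(a,\tau']&(\tau',1]\\\hline
f_1&h_1&y_1&y_1&\pi_1\\
f_2&h_2&h_2&y_2&\pi_2\\
g_1&2b&0&z_1&\pi_1\\
g_2&0&2b&z_2&\pi_2
\end{array}
\]
Here $y_j$ and $z_j$ are determined by $\int f_j=1$ and $\int g_j=b$. As $a\to0$,
\[
y_j\to\frac{1-\pi_j(1-\tau')}{\tau'}>1,\qquad z_j\to\frac{b-\pi_j(1-\tau')}{\tau'}.
\]
Both limits are close to $1$, and the second is smaller than the first. Also, $h_j$ is close to $1/\alpha>2$. Hence $f_j$ is non-increasing and $0\le g_j\le f_j$. We have $g_1+g_2=2b$ on three of the intervals, and so, by comparing integrals, on the fourth. Thus $b_\ell=b$, $g_{\ell j}=g_j$ and $\varepsilon_{\ell j}=1/2$ form a disguise. Averaging its profile with the plain one gives, in every fold,
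\[
n_1=\pi_1/2+2^{-K-1}g_1,\qquad n_2=2^{-K-1}g_2 .
\]

Let $c_1=(\pi_1/2+2^{-K}b)/h_1$, the value of $n_1/f_1$ on $[0,a^2]$. It is at most $1/h_1$, which is close to $\alpha$. Elsewhere $n_1/f_1\ge\pi_1/(2y_1)$, which is close to $1/2>\alpha$. So $n_1\ge c_1f_1$ everywhere.

Let $c_2=2^{-K}b/h_2$, the value of $n_2/f_2$ on $(a^2,a]$. The ratio $g_2/f_2$ is close to $2\alpha<1$ there, and close to $1$ on $(a,1]$. So $n_2\ge c_2f_2$ outside $[0,a^2]$.

The left side of \eqref{eq:nec} is therefore $c_1+(1-a)c_2$. Let $a,\zeta\to0$. For $K=1$ and either target, the limit is at least $\alpha(\pi_1/2+b)>\alpha$. For $K=2$ and IHW-Storey, it is
\[
\alpha\Big(\frac12+\frac{(\pi_1+\pi_2)^2}{8\pi_1\pi_2}\Big)>\alpha .
\]

\paragraph{Part (c).}
We use one density and drop the index $j$. Let $\pi=u/(1-\tau')$ and $y_0=(1-u)/\tau'$. The hypotheses give $\pi<1<y_0<\pi/\alpha$. Let $f$ equal $h=(1+\zeta)\pi/\alpha$ on $[0,a]$, $y$ on $(a,\tau']$ and $\pi$ on $(\tau',1]$, with $y$ determined by $\int f=1$. Then $y\le y_0$, and $y\to y_0$ as $a\to0$.

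In a fold with $\gamma_\ell=\gamma$, take $g_\ell=\min\{f,y\}$, $b_\ell=y\tau'+u$ and $\varepsilon_\ell=\varepsilon:=b_\ell/y$. In the other folds take $g_\ell\equiv b_\ell=\pi$ and $\varepsilon_\ell=1$. For small $a$ this is a disguise with $\varepsilon g_\ell\le1$ for all $\ell$, and $\varepsilon\to1/y_0$. Mix its profile with the plain one to get $n_\ell=(1-\theta)\pi+\theta\varepsilon g_\ell$. Since $\alpha<\pi/y_0$, we can fix $\theta\in(0,1)$ and $c$ with
\[
\alpha(1+\theta/\pi)\le c\le(1-\theta)\pi/y_0 .
\]
Then $n_\ell\le cf$ on $[0,a]$ and $n_\ell\ge cf$ elsewhere. The left side of \eqref{eq:nec} thus equals $\sum_\ell\gamma_\ell n_\ell(0)/h$. As $a,\zeta\to0$, this tends to
\[
\frac\alpha\pi\Big[(1-\theta)\pi+\theta\Big(\gamma+(1-\gamma)\frac{\pi}{y_0}\Big)\Big]
=\alpha\Big[1+\theta\,\frac{(\gamma-u)(1-\pi)}{\pi(1-u)}\Big]>\alpha,
\]
where we used $\pi/y_0=(\pi-u)/(1-u)$.\qed

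\subsection{Construction for Example~\ref{ex:conv}}\label{s:ex}
Assume $1\in I_1$. Let $X_i$ be uniform on $\{0,1\}$, and let $P_i$ have conditional density $f(s\mid x)=b_x+he^{-s/a_x}$. Here
\[
h=\frac2{\alpha(1-\gamma_1)},\qquad C=\frac{h\alpha}{1-\alpha},\qquad a_1=2Ca_0,
\]
and $b_x$ normalizes the density. Then $b=\min\{b_0,b_1\}\to1$ as $a_0\to0$; we take $a_0$ small. The variable $\xi=\ind(F(P_1\mid X_1)>1/2)$ is a fair coin that is independent of the covariates. Take $W_i\propto\ind(X_i=0)$ in fold $1$ and $W_i\propto\ind(X_i=\xi)$ in the other folds. These weights are honest.

Let $s_j$ be the positive root of $\gamma_1F(s\mid0)+(1-\gamma_1)F(s\mid j)=s/\alpha$. Given $\xi=j$, the argument of Lemma~\ref{lem:lln}(d) shows that IHW-BH makes $m(s_j/(2\alpha)+o_\PP(1))$ discoveries. Its threshold for the positively weighted hypotheses is $s_j+o_\PP(1)$. From $F(s\mid0)\le s+ha_0$ we get $s_0\le Ca_0$. From $(1-\gamma_1)F(a_1\mid1)\ge2(1-e^{-1})a_1/\alpha>a_1/\alpha$ we get $s_1\ge a_1\ge2s_0$.

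We now generate the same data differently. Let $d=\min\{1/2,he^{-2C}\}$, which does not depend on $a_0$. Draw the covariates and $P_1$ as before, and declare $H_1$ non-null. Declare each other hypothesis null independently with probability $b$. Draw its p-value from $g/b$ if it is null, and from $(f(\cdot\mid X_i)-g)/(1-b)$ otherwise. Here $g\equiv b$, except that for $i\in I_1$ with $X_i=0$,
\[
g=b+(-1)^\xi\,d\,\big(\ind_{[0,s_0]}-\ind_{(s_0,2s_0]}\big).
\]
By the choice of $d$, we have $0\le g\le f(\cdot\mid X_i)$. The law of the observed data is unchanged. Given $\Hn$, the folds are independent, and averaging over $\xi$ shows that each null p-value is uniform and independent of the covariates. A valid procedure therefore has FDR at most $\alpha$ on average over $\Hn$.

However, the FDP of IHW-BH tends to $\alpha(b+\gamma_1d)$ when $\xi=0$, and to $\alpha b$ when $\xi=1$. Any procedure that reproduces IHW-BH thus has average FDR tending to $\alpha(b+\gamma_1d/2)$. This exceeds $\alpha$ for small $a_0$.\qed

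\end{document}
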